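\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fix}{\mathrm{fix}}
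\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dlog}{dlog}

\title{Evaluating Brauer classes on normal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F22; Secondary 14G20, 11S15, 19F05}

\begin{document}

\begin{abstract}
Bright and Newton showed that, on a smooth model of a variety over a $p$-adic field, the precision needed to evaluate a Brauer class is given by a non-logarithmic form of Kato's conductor. We extend this to all points of every normal model over a local field of any characteristic, allowing the field of definition of the point to vary. At a singular point the precision has to be increased by a defect, and this increase is optimal. If only points over one and the same field are compared, the statement can fail for multiple fibres. We give a sharp condition, in terms of a logarithmic different, under which it holds.
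\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a non-archimedean local field of any characteristic. Write $\O_k$ for its valuation ring, $\pi$ for a uniformiser and $p$ for the characteristic of its finite residue field. Let $X$ be a regular variety over $k$. A class $\A\in\Br X$ can be evaluated at any point $P$ of $X$ over a finite extension of $k$, giving $\inv\A(P)\in\Q/\Z$. How accurately must $P$ be known in order to determine this number? Accuracy is measured on an integral model. For smooth models over $p$-adic fields, Bright and Newton~\cite[Theorem~A]{BN} gave the answer in terms of Kato's Swan conductor. In this article we give it for every normal model.

By a \emph{model} of $X$ we mean a normal, integral, separated, flat $\O_k$-scheme $\X$ of finite type with generic fibre $X$. Let $D$ be an irreducible component of the special fibre, and let $t$ be a uniformiser of $\O_{\X,D}$. Kato~\cite{K} attaches to $\A$ a Swan conductor $n=\sw_D(\A)\ge0$ and, if $n\geq1$, a refined Swan conductor $t^{-n}(\alpha+\beta\wedge\dlog t)$, where $\alpha$ is a rational $2$-form and $\beta$ a rational $1$-form on $D$ (see Section~\ref{sec:cond}). Put
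\[
\cond_D(\A)=\begin{cases}
0&\text{if }\A\in\Br\O_{\X,D},\\
n&\text{if }n\ge1\text{ and }\beta=0,\\
n+1&\text{otherwise.}
\end{cases}
\]
For an effective Weil divisor $R$ on $\X$ which is \emph{vertical}, that is, supported on the special fibre, define
\[
\fil'_R\Br X=\{\A\in\Br X\mid \cond_D(\A)\le\ord_DR\text{ for all }D\}.
\]

We now define the evaluation filtration. A \emph{point} of $\X$ will be an element $P\in\X(\O_L)$, for some finite extension $L/k$. Given points $P\in\X(\O_L)$ and $Q\in\X(\O_M)$ and an integer $n\ge0$, write $P\equiv_nQ$ if there is a ring isomorphism $\O_L/\m_L^n\cong\O_M/\m_M^n$ which carries the reduction of $P$ to the reduction of $Q$. The fields $L$ and $M$ need not be isomorphic.

Let $v_P(R)$ be the valuation of the ideal of $\O_L$ generated by the ideal of $R$. Let $\df(P)$, the \emph{defect} of $P$, be the length of the torsion in the conormal module of $P$ (Definition~\ref{def:defect}). It is zero if and only if $\X$ is regular at the reduction of $P$. Set
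\[
\nu_R(P)=\begin{cases}
v_P(R)&\text{if }\df(P)=0,\\
\max\{v_P(R),1\}+\df(P)&\text{if }\df(P)>0,
\end{cases}
\]
and define
\begin{multline*}
\Ev_R\Br X=\{\A\in\Br X\mid \inv\A(P)=\inv\A(Q)\\
\text{whenever }P\equiv_nQ\text{ with }n\ge\max\{\nu_R(P),\nu_R(Q)\}\}.
\end{multline*}
On a regular model, the condition says that $\inv\A(P)$ depends only on $P$ modulo $R$.

\begin{bigtheorem}\label{thm:A}
Let $X$ be a regular variety over a non-archimedean local field, and let $\X$ be any model of $X$. For every effective vertical divisor $R$ on $\X$,
\[
\Ev_R\Br X=\fil'_R\Br X.
\]
\end{bigtheorem}

\begin{remark}
\begin{enumerate}
\item Apart from~\cite{BN}, the closest earlier result is that of Krishna and Majumder~\cite[Theorem~1.1]{KM}. They assume that $k$ has characteristic $p$, that $\X$ is regular, and that its reduced special fibre $Y$ has simple normal crossings. They treat multiples of $Y$, and evaluate at those closed points of $X$ whose closure is regular and avoids the singular locus of $Y$. They prove one inclusion without the normal crossings hypothesis and expect the other to hold too~\cite[Remark~1.2(4)]{KM}. Theorem~\ref{thm:A} places no restriction on the characteristic, on the special fibre, on $R$ or on the points, and it allows $\X$ to be singular.
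\item The idea of comparing points over different fields through their intersections with a thickened special fibre is taken from~\cite{KM}. It is in the spirit of Deligne's close local fields~\cite{Del}. For smooth proper curves, Yamazaki~\cite{Y} had earlier related Kato's filtration to a filtration on the Picard group. The non-logarithmic conductor goes back, for characters, to Matsuda~\cite{Mat}.
\item Suppose that $\X$ is regular. Then the case $R=0$ says that $\Br\X$ consists exactly of the classes vanishing at all points of $\X$. This recovers results of Colliot-Th\'el\`ene--Saito~\cite{CTS} and Saito--Sato~\cite{SS}, as well as~\cite[Theorem~A(1)]{BN}. It follows that $\A$ has the same values as some class in $\Br k$ if and only if it lies in $\Br k+\Br\X$.
\item The defect can be bounded using the Jacobian matrix of a set of equations for $\X$, and for $k$-points it is N\'eron's defect of smoothness (Lemma~\ref{lem:defect}). No resolution of singularities is needed, either to prove Theorem~\ref{thm:A} or to apply it.
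\end{enumerate}
\end{remark}

The filtration of~\cite{BN} compares only points defined over the same field. Accordingly, let $\Ev^\fix_R\Br X$ consist of those $\A$ for which $\A(P)=\A(Q)$ whenever $L/k$ is finite and $P,Q\in\X(\O_L)$ have the same image in $\X(\O_L/\m_L^n)$ for some $n\ge\max\{\nu_R(P),\nu_R(Q)\}$. This group contains $\Ev_R\Br X$. The difference between the two is controlled by the \emph{logarithmic different} $\lambda_D$ of each component $D$ (Definition~\ref{def:lambda}). If $D$ has multiplicity $m_D$ in the special fibre, then $0\le\lambda_D\le\ord_D(m_D)$. In particular, $\lambda_D=0$ when $p\nmid m_D$.

\begin{bigtheorem}\label{thm:B}
Let $X$, $\X$ and $R$ be as in Theorem~\ref{thm:A}, and let $\A\in\Ev_R^\fix\Br X$. Then $\cond_D(\A)\le\ord_DR$ for every component $D$ satisfying
\begin{equation}\label{eq:threshold}
(p-1)\ord_DR>\lambda_D.
\end{equation}
In particular, if~\eqref{eq:threshold} holds for all $D$, then $\Ev^\fix_R\Br X=\fil'_R\Br X$.
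\end{bigtheorem}

Both the defect in Theorem~\ref{thm:A} and the inequality~\eqref{eq:threshold} are best possible, in the following sense.

\begin{bigtheorem}\label{thm:C}
\begin{enumerate}
\item\label{C1} Let $k$ be a $p$-adic field and let $r,s\ge1$. There are a model $\X$ of $X=\mathbb{G}_{\mathrm m}$, a class $\A\in\fil'_{r\dv(\pi)}\Br X$ and points $P,Q\in\X(\O_k)$ of defect $s$, congruent modulo $\pi^{r+s-1}$, such that $\A(P)\ne\A(Q)$.
\item\label{C2} Let $n\ge1$ be prime to $p$. Over a suitable $p$-adic field there is a smooth, geometrically integral curve $X$ with a regular model whose special fibre has a single component $D$, such that $\lambda_D=(p-1)n$ and
\[
\Ev^\fix_{nD}\Br X\neq\fil'_{nD}\Br X.
\]
\end{enumerate}
\end{bigtheorem}

When~\eqref{eq:threshold} fails we do not determine $\Ev_R^\fix\Br X$ exactly. It lies between $\fil'_R\Br X$ and $\fil'_{R'}\Br X$ for any $R'\ge R$ satisfying~\eqref{eq:threshold}.

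\subsection*{Two consequences}
The first consequence uses precisely the evaluation filtration of~\cite{BN}. For smooth $\X$ it is~\cite[Theorem~A(3),(4)]{BN}.

\begin{corollary}\label{cor:BN}
Let $\X$ be a regular model with special fibre $\sum m_DD$. Let $n\ge0$, and suppose that $(p-1)(n+1)>v_k(m_D)$ for all $D$. For $\A\in\Br X$, the following are equivalent:
\begin{enumerate}
\item for every finite $L/k$, the map $\X(\O_L)\to\Br L$ defined by $\A$ factors through reduction modulo $\pi^{n+1}$;
\item $\cond_D(\A)\le(n+1)m_D$ for all $D$.
\end{enumerate}
\end{corollary}

The second gives a sufficient precision that requires no knowledge of the conductor.

\begin{corollary}\label{cor:uniform}
Let $k$ be a $p$-adic field and let $N\ge1$. On every model of $X$ we have $\Br X[N]\subset\Ev_{\dv(p^2N)}\Br X$.
\end{corollary}

\subsection*{Outline of the paper}
Our main tool is Kato's reciprocity law for two-dimensional local rings. It was used to compare conductors along different divisors in~\cite[\S7]{K} and~\cite[\S4]{BN}, and the strategy of applying it after restriction to relative curves is also that of~\cite{KM}. Section~\ref{sec:Kato} recalls it, characterises the conductor by symbols, and bounds the conductor of a pull-back. In Section~\ref{sec:defect} we define the defect and join two congruent points by a rational function on a normal surface mapping to $\X$. Section~\ref{sec:constancy} deduces one inclusion of Theorem~\ref{thm:A}. Section~\ref{sec:different} introduces the logarithmic different and shows how to move a point without changing its field of definition. In Section~\ref{sec:curves} we cut down to relative curves while preserving both the conductor and the different. Theorems~\ref{thm:A} and~\ref{thm:B} and their corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:C} in Section~\ref{sec:examples}.

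\subsection*{Notation}
A variety is an integral separated scheme of finite type over a field, and $\Br$ denotes the cohomological Brauer group. For a local field $L$, the normalised valuation is $v_L$ and the maximal ideal of $\O_L$ is $\m_L$. We often regard a point $P\in\X(\O_L)$ with reduction $x$ as a local homomorphism $\O_{\X,x}\to\O_L$, and write $v_P(f)=v_L(P(f))$. Residue fields are denoted by $\kappa(\cdot)$, and a bar denotes reduction. For a tuple $\bb=(b_1,\dots,b_s)$ we write $\dlog\bb=\dlog b_1\wedge\dots\wedge\dlog b_s$.

We use the following fact without comment. Let $x$ be a closed point of the special fibre, and let $V$ be a quotient of $\O_{\X,x}$ which is a discrete valuation ring with $\pi\ne0$. Then $L=\Frac V$ is finite over $k$ by the dimension formula, so $V=\O_L$ and we obtain a point of $\X$.

\section{Kato's conductor and reciprocity law}\label{sec:Kato}

\subsection{Residues}
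We recall some constructions from~\cite[\S1]{K}; see also~\cite[\S2]{BN}. For a field $E$, put $\H^q(E)=\H^q(E,\Q/\Z(q-1))$, where in characteristic $p$ the $p$-part is defined by logarithmic de Rham--Witt sheaves. Thus $\H^1(E)$ is the group of characters of the absolute Galois group and $\H^2(E)=\Br E$. Milnor $K$-theory acts on these groups, and we write $\{\xi,a_1,\dots,a_s\}\in\H^{q+s}(E)$ for the product of $\xi\in\H^q(E)$ with a symbol. If $E$ has characteristic $p$, there are homomorphisms $\delta\colon\Omega^q_E\to\H^{q+1}(E)$ with $\delta(a\dlog\bb)=\{\delta(a),\bb\}$, where $\delta(a)$ is the Artin--Schreier character of $a$.

Let $V$ be a discrete valuation ring with fraction field $E$, residue field $F$, valuation $v$ and uniformiser $t$. Let $V^h$ be its Henselisation and put $E^h=\Frac V^h$. There are lifting maps $\iota\colon\H^q(F)\to\H^q(E^h)$ satisfying $\iota\{\chi,\bar b\}=\{\iota\chi,b\}$ for $b\in V^\times$, and the map
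\[
\H^q(F)\oplus\H^{q-1}(F)\to\H^q(E^h),\qquad(\chi,\chi')\mapsto\iota\chi+\{\iota\chi',t\}
\]
is injective. We call $\xi\in\H^q(E)$ \emph{tame} if its image in $\H^q(E^h)$ is of this form, and then its \emph{residue} is $\partial\xi=\chi'$. If moreover $\partial\xi=0$, we call $\xi$ \emph{unramified}. A Brauer class is unramified if and only if it lies in $\Br V$, and then $\chi$ is its restriction to $F$. Classes of order invertible in $F$ are tame. If $F$ has characteristic $p$ and $[F:F^p]=p^c$, then all classes of degree $q\ge c+2$ are tame~\cite[Proposition~6.1]{K}.

For $\A\in\Br V$, a tuple $\bb$ of units and $h\in E^\times$, the definitions give
\begin{equation}\label{eq:res1}
\partial\{\A,\bb,h\}=v(h)\{\bar\A,\bar\bb\}.
\end{equation}
If $E$ has characteristic $p$, then $\Omega^q_V$ is additively generated by forms $a\dlog\bb$ with $a\in V$ and $\bb$ a tuple of units. Hence
\begin{equation}\label{eq:res2}
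\partial\,\delta(\eta\wedge\dlog t)=\delta(\bar\eta)\qquad\text{for }\eta\in\Omega^q_V.
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $F$ be a finitely generated field of transcendence degree $c$ over $\F_p$, and let $0\neq\gamma\in\Omega^j_F$. There exist $a\in F$ and $\bb\in(F^\times)^{c-j}$ such that $\delta(a\gamma\wedge\dlog\bb)\ne0$.
\end{lemma}

\begin{proof}
Choose $\bb$ so that $\gamma\wedge\dlog\bb$ spans the one-dimensional space $\Omega^c_F$. It remains to see that $\delta$ is non-zero on $\Omega^c_F$. For $c=0$ this is Artin--Schreier theory over a finite field. For $c>0$ it follows by induction from~\eqref{eq:res2}, applied to a divisorial valuation of $F$.
\end{proof}

We will also need the following well-known identity in $K_2(E)$, valid whenever $a\neq0$ and $a,b,ab\ne1$ (compare~\cite[Lemma~4.1]{BK}):
\begin{equation}\label{eq:symbol}
\{1-a,1-b\}=\Bigl\{1-ab,\;-a\,\frac{1-b}{1-a}\Bigr\}.
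\end{equation}
To obtain it, expand the Steinberg relation for $a(1-b)/(1-ab)$ and $(1-a)/(1-ab)$, whose sum is $1$, using $\{a,1-a\}=0$ and $\{w,w\}=\{w,-1\}$.

\subsection{The conductor}\label{sec:cond}
Keep the notation above and suppose that $F$ has characteristic $p$. Kato defines an increasing exhaustive filtration $\{\fil_n\}_{n\ge0}$ on $\Br E^h$, which we pull back to $\Br E$. The Swan conductor $\sw(\A)$ is the least $n$ with $\A\in\fil_n$, and $\fil_0$ consists of the tame classes. For $n\ge1$ and $\A\in\fil_n$, there is a pair $(\alpha_n,\beta_n)\in\Omega^2_F\oplus\Omega^1_F$, vanishing if and only if $\A\in\fil_{n-1}$, such that
\begin{equation}\label{eq:rsw}
\{\A,1+at^n\}=\iota\delta(\bar a\alpha_n)+\{\iota\delta(\bar a\beta_n),t\}\quad\text{in }\H^3(E^h),\text{ for all }a\in V.
\end{equation}
Under an extension of discrete valuation rings in which $t$ remains a uniformiser, $\fil_n$ maps into $\fil_n$ and the pair $(\alpha_n,\beta_n)$ is replaced by its image. For all this see~\cite[\S2, Theorem~5.1, Corollary~5.2, Propositions~6.1 and~6.3]{K}. In addition $d\beta_n=n\alpha_n$, by~\cite[Lemma~2.17]{BN}. So if $\sw(\A)=n\ge1$ and $\beta_n=0$, then $n\ge2$.

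Define $\cond(\A)$ as in the introduction, taking $\beta=\beta_n$ for $n=\sw(\A)$. Then $\cond(\A)\le1$ if and only if $\A$ is tame, which is always the case when $F$ is perfect. For $r\ge1$ we have
\begin{equation}\label{eq:cond}
\cond(\A)\le r\iff\A\in\fil_r\text{ and }\beta_r=0.
\end{equation}
In particular, pulling back along a projection $\X\times\Aff^s\to\X$ sends $\fil'_R$ into $\fil'_{R\times\Aff^s}$.

\begin{lemma}\label{lem:symbols}
Let $n\ge1$, $\A\in\fil_n$ and $a\in V$, and let $\bb$ be a tuple of units of $V$.
\begin{enumerate}
\item\label{sym1} We have $\partial\{\A,1+at^n,\bb\}=\pm\delta(\bar a\beta_n\wedge\dlog\bar\bb)$.
\item\label{sym2} If $n\ge2$ and $\beta_n=0$, then for every $u\in V^\times$ we have
\[
\partial\{\A,1+at^{n-1},\bb,1-ut\}=\pm\delta(\bar a\bar u\,\alpha_n\wedge\dlog\bar\bb).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(\ref{sym1}) follows at once from~\eqref{eq:rsw}. By~\eqref{eq:symbol}, we have $\{1-ut,1+at^{n-1}\}=\{1+aut^n,w\}$ with $v(w)=1$. When $\beta_n=0$, formula~\eqref{eq:rsw} therefore shows that the symbol in~(\ref{sym2}) equals $\pm\{\iota\delta(\bar a\bar u\alpha_n\wedge\dlog\bar\bb),w\}$.
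\end{proof}

The next lemma is a non-logarithmic variant of~\cite[Proposition~6.5]{K}.

\begin{lemma}\label{lem:test}
Suppose that $F$ is finitely generated of transcendence degree $c\ge1$ over $\F_p$. Let $\A\in\Br E$ and $r\ge1$. Then $\cond(\A)\le r$ if and only if
\[
\partial\{\A,1+at^r,\bb\}=0\qquad\text{for all }a\in V\text{ and }\bb\in(V^\times)^{c-1}.
\]
\end{lemma}

\begin{proof}
The condition is necessary by~\eqref{eq:cond} and Lemma~\ref{lem:symbols}(\ref{sym1}). Suppose that $\cond(\A)>r$, and put $n=\sw(\A)\ge1$. If $\beta_n\ne0$, then $n\ge r$, and Lemmas~\ref{lem:nonzero} and~\ref{lem:symbols}(\ref{sym1}) give a symbol of the required shape with non-zero residue. If $\beta_n=0$, then $n-1\ge r$ and $\alpha_n\ne0$, so $c\ge2$. We then use Lemmas~\ref{lem:nonzero} and~\ref{lem:symbols}(\ref{sym2}), taking $1-t$ as the last of the $c-1$ units.
\end{proof}

\subsection{The reciprocity law}
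Let $B$ be an excellent normal local domain of dimension two, whose residue field $\ell$ has characteristic $p$ and satisfies $[\ell:\ell^p]=p^c$. For each height one prime $\Gamma$ of $B$ there are maps
\[
\H^{c+3}(\Frac B)\xrightarrow{\partial_\Gamma}\H^{c+2}(\kappa(\Gamma))\xrightarrow{\partial'_\Gamma}\H^{c+1}(\ell).
\]
The first is the residue for $B_\Gamma$. The second is the sum, over the maximal ideals of the normalisation of $B/\Gamma$, of the residue followed by corestriction to $\ell$. In these degrees all classes are tame, so both maps are everywhere defined.

\begin{theorem}[Kato, {\cite[Proposition~1.7]{KHasse}}; see also {\cite[\S7.5]{K}}]\label{thm:rec}
For every $\xi\in\H^{c+3}(\Frac B)$, we have $\sum_\Gamma\partial'_\Gamma\partial_\Gamma(\xi)=0$.
\end{theorem}

When $\ell$ is finite we identify $\H^1(\ell)$ with $\Q/\Z$ by evaluating at Frobenius. Then $\delta(a)=\frac1p\Tr_{\ell/\F_p}(a)$ for $a\in\ell$. If the normalisation of $B/\Gamma$ is the valuation ring of a local field, then $\partial'_\Gamma$ is the invariant map of that field.

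We record a special case. Let $B$ be regular, let $y\in\m_B\setminus\m_B^2$, and let $f\in B$ be prime to $y$. Let $\A\in\Br B[1/f]$, and write $\A_y$ for its restriction to the fraction field of the discrete valuation ring $B/y$. For $u_1,\dots,u_c\in B^\times$, Theorem~\ref{thm:rec} and~\eqref{eq:res1} give
\begin{equation}\label{eq:restrict}
\partial\{\A_y,u_1,\dots,u_c\}=-\sum_{\Gamma\ni f}\partial'_\Gamma\partial_\Gamma\{\A,u_1,\dots,u_c,y\}.
\end{equation}

\subsection{Pulling back}
Let $\X_{\mathrm{reg}}$ denote the regular locus of a model $\X$. By purity for the Brauer group~\cite[Theorem~1.2]{Ces},
\begin{equation}\label{eq:purity}
\fil'_R\Br X\subset\Br(\X_{\mathrm{reg}}\setminus\Supp R).
\end{equation}
The following proposition needs no normal crossings hypothesis. For an analogue concerning \'etale sheaves in equal characteristic see Hu~\cite{Hu}. Bounds for point blowups and transversal curves in Galois cohomology are given by Ooe~\cite{Ooe}.

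\begin{proposition}\label{prop:pullback}
Let $\X$ be a regular model and let $\A\in\fil'_R\Br X$. Let $V$ be a discrete valuation ring, essentially of finite type over $\O_k$, with $0<v(\pi)<\infty$. For every $\O_k$-morphism $\phi\colon\Spec V\to\X$, we have $\cond(\phi^*\A)\le v(\phi^*R)$.
\end{proposition}

\begin{proof}
Replacing $\X$ by $\X\times\Aff^s$, we may assume that $V$ is a quotient of a local ring of $\X$. The kernel is then generated by part of a regular system of parameters. By induction on their number, it is enough to prove the following: if $S\subset\X$ is a regular prime divisor, flat over $\O_k$, and $C$ is a component of its special fibre, then $\cond_C(\A|_S)\le\ord_C(R|_S)$.

If $C\not\subset\Supp R$, this follows from~\eqref{eq:purity}. Otherwise let $B=\O_{\X,C}$, and let $y,f\in B$ be equations for $S$ and $R$. Let $c$ be the transcendence degree of $\kappa(C)$ over $\F_p$. If $c=0$, then $\cond_C(\A|_S)\le1\le\ord_C(R|_S)$. Suppose $c\ge1$, and take $a\in B$ and $\bb\in(B^\times)^{c-1}$. A height one prime $\Gamma\ni f$ corresponds to a component of $R$, and $y$ is a unit at $\Gamma$. Since $\cond_\Gamma(\A)\le\ord_\Gamma f$, Lemma~\ref{lem:test} for $B_\Gamma$ gives $\partial_\Gamma\{\A,1+af,\bb,y\}=0$. By~\eqref{eq:restrict} we obtain $\partial\{\A_y,1+af,\bb\}=0$. Now apply Lemma~\ref{lem:test} to $B/y$.
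\end{proof}

\section{The defect of a point}\label{sec:defect}

\begin{definition}\label{def:defect}
Let $P\in\X(\O_L)$. Lift $P$ to a closed immersion $\Spec\O_L\to\X\times\Aff^s$, with ideal $\p$. The \emph{defect} $\df(P)$ is the length of the torsion submodule of the $\O_L$-module $\p/\p^2$.
\end{definition}

The target of $d\colon\p/\p^2\to\Omega^1_{\X\times\Aff^s/\X}\otimes\O_L$ is free, so $\p/\p^2$ has the same torsion as the kernel of this map. That kernel is the first homology of the na\"ive cotangent complex of $P$. Hence $\df(P)$ does not depend on the lift. Since $X$ is regular, the rank of $\p/\p^2$ is $\dim X+s$.

\begin{lemma}\label{lem:defect}
Let $P\in\X(\O_L)$ have reduction $x$, and put $d=\dim X$.
\begin{enumerate}
\item We have $\df(P)=0$ if and only if $\X$ is regular at $x$.
\item\label{def2} Suppose that, near $x$, the scheme $\X$ is cut out in $\Aff^N_{\O_k}$ by $f_1,\dots,f_j$. Then $\df(P)$ is at most the least valuation at $P$ of a minor of size $N-d$ of the Jacobian matrix of the $f_i$. Equality holds if $L=k$.
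\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\X$ by an affine space changes none of the quantities involved, so we may assume that $P$ is a closed immersion. The ring $\O_{\X,x}$ has dimension $d+1$ and its quotient by $\p$ is a discrete valuation ring. It is therefore regular if and only if $\p$ is generated by $d$ elements, that is, if and only if $\p/\p^2$ is free.

For~(\ref{def2}), let $\tilde\p$ be the ideal of $P$ in $\Aff^N_{\O_k}$. Then $\p/\p^2$ is the quotient of the free module $\tilde\p/\tilde\p^2$ of rank $N$ by the classes of the $f_i$. So $\df(P)$ is the least valuation of a minor of size $N-d$ of the matrix expressing these classes in a basis. The Jacobian matrix at $P$ is the product of this matrix with that of $d\colon\tilde\p/\tilde\p^2\to\Omega^1_{\Aff^N/\O_k}\otimes\O_L$, and the latter is invertible if $L=k$.
\end{proof}

Thus, for $k$-points, $\df(P)$ is N\'eron's measure of the defect of smoothness~\cite[\S3.3]{BLR}. If $X$ is smooth, the minors generate an ideal containing a power of $\pi$, and so $\df(P)/v_L(\pi)$ is bounded independently of $L$ and $P$.

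The next proposition is the geometric heart of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:surface}
Let $(\O,\m)$ be the local ring of a model at a closed point of the special fibre. Let $P\colon\O\to\O_L$ and $Q\colon\O\to\O_M$ be surjective $\O_k$-homomorphisms with distinct kernels $\p$ and $\q$. Let $f\in\m$ satisfy $v_P(f)=v_Q(f)=r<\infty$, and suppose that
\[
\p+\m^n=\q+\m^n\qquad\text{for some }n\ge r+\df(P).
\]
Then there exist a two-dimensional normal local domain $B$, which is the localisation of a finite $\O$-algebra at a maximal ideal, and $h\in(\Frac B)^\times$ such that:
\begin{enumerate}[(a)]
\item\label{sa} every height one prime of $B$ lies over a regular point of $\Spec\O$;
\item\label{sb} $h\in1+fB_\Gamma$ for every height one prime $\Gamma$ containing $f$;
\item\label{sc} $\dv(h)=\q'-\p'$, where $\p'$ and $\q'$ lie over $\p$ and $\q$ with trivial residue field extensions.
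\end{enumerate}
\end{proposition}

\begin{proof}
Write $\dim\O=d+1$; as $\p\neq\q$, we have $d\ge1$.

\emph{Step 1: equations.} Choose $x_1,\dots,x_d\in\p$ giving a basis of $\p/\p^2$ modulo torsion, ordered so that $v_Q(x_1)$ is minimal. Subtracting multiples of $x_1$, we may assume that $x_2,\dots,x_d\in\q$. These properties persist if we add elements of $J=\p^2\cap\q$ to the $x_i$.

Let $\Sigma$ be the singular locus of $\Spec\O$. It is contained in $V(\pi)$ and has dimension at most $d-1$, because $\O$ is normal. The only primes containing $J$ are $\p$, $\q$ and $\m$, so no non-closed point of $V(f)\cup\Sigma$ contains $J$. By prime avoidance for cosets~\cite[Theorem~124]{Kap}, we can successively modify $x_d,\dots,x_1$ by elements of $J$ so that $x_i$ vanishes on no positive-dimensional component of $V(f,x_{i+1},\dots,x_d)$ or of $\Sigma\cap V(x_{i+1},\dots,x_d)$. Then
\begin{equation}\label{eq:position}
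V(f,x_1,\dots,x_d)=\{\m\},\qquad\Sigma\cap V(x_2,\dots,x_d)\subset\{\m\}.
\end{equation}

The $\O$-module $T=\p/(x_1,\dots,x_d)$ has the property that $T\otimes\O_L$ has length $\df(P)$. Its zeroth Fitting ideal annihilates it and commutes with base change. So there is $g\in\O$ with
\begin{equation}\label{eq:g}
g\p\subset(x_1,\dots,x_d),\qquad v_P(g)=\df(P).
\end{equation}
As $\df(P)<n$, we also have $v_Q(g)=\df(P)$. In particular $g\p\not\subset\q$, and therefore $x_1\notin\q$. On the other hand $x_1\in\q+\m^n$, so that $v_Q(x_1)\ge n\ge v_Q(fg)$. Choose $a\in\O$ such that $x_1-afg\in\q$.

\emph{Step 2: the surface and the function.} Let $\mathfrak s\subset\q$ be a minimal prime of $(x_2,\dots,x_d)$. Then $\O/\mathfrak s$ has dimension at least two, because $\O$ is a catenary domain, and at most two by~\eqref{eq:position}. Its normalisation is finite over it. Choose a prime $\q'$ of the normalisation over $\q$, and let $B$ be the localisation at a maximal ideal containing $\q'$. Then $B$ has dimension two and $\q'$ has height one. The elements $\pi$, $f$ and $x_1$ are non-zero in $B$, since they do not lie in $\q$. Put
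\[
h=1-afg/x_1\in\Frac B.
\]
A height one prime $\Gamma$ of $B$ lies over a non-closed point of $V(x_2,\dots,x_d)$. So~\eqref{eq:position} gives~\ref{sa}. It also shows that $x_1\notin\Gamma$ if $f\in\Gamma$. This gives~\ref{sb}, and in particular $h\ne0$.

\emph{Step 3: the divisor.} If $\Gamma$ does not lie over $\p$, then $\p B_\Gamma=B_\Gamma$. By~\eqref{eq:g} we get $g\in x_1B_\Gamma$, and so $\ord_\Gamma h\ge0$. Moreover $\ord_{\q'}h\ge1$, by the choice of $a$. The elements $x_1,\dots,x_d$ form a regular system of parameters of $\O_\p$, so $\O_\p/(x_2,\dots,x_d)$ is a discrete valuation ring with uniformiser $x_1$. Hence at most one prime $\p'$ of $B$ lies over $\p$; if it exists, then $\kappa(\p')=L$ and $\ord_{\p'}h\ge-1$.

For $\Gamma\not\ni f$, let $i(\Gamma)>0$ be the length of the $\O$-module $B/(\Gamma+fB)$. By~\ref{sb}, the tame symbol of $\{f,h\}$ is trivial at every $\Gamma\ni f$. The reciprocity law for tame symbols on $B$ (see~\cite[Proposition~1]{KChow}), which says that their orders add up to zero, therefore reads
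\begin{equation}\label{eq:degree}
\sum_{\Gamma\not\ni f}\ord_\Gamma(h)\,i(\Gamma)=0.
\end{equation}
A domain finite over the complete ring $\O_M$ is local, so $B/\q'$ is finite and free over $\O_M$. Thus $i(\q')=[\kappa(\q'):M]\,r$. Likewise $i(\p')=r$ if $\p'$ exists. So $\q'$ contributes at least $r$ to~\eqref{eq:degree}, while the only possible negative term is that of $\p'$, which is at least $-r$. It follows that $\p'$ exists, that $\ord_{\p'}h=-1$, that $\ord_{\q'}h=1$ and $\kappa(\q')=M$, and that all other terms vanish. This proves~\ref{sc}.
\end{proof}

\section{Constancy of evaluation}\label{sec:constancy}

\begin{proposition}\label{prop:constancy}
Let $\A\in\fil'_R\Br X$. Let $P$ and $Q$ be points of $\X$ such that $P\equiv_nQ$ for some $n\ge\max\{1,\nu_R(P),v_Q(R)\}$. Then $\inv\A(P)=\inv\A(Q)$.
\end{proposition}

\begin{proof}
Let $P\in\X(\O_L)$ and $Q\in\X(\O_M)$. Choose $(a_i)\in\O_L^s$ and $(b_i)\in\O_M^s$ which correspond under the given isomorphism $\O_L/\m_L^n\cong\O_M/\m_M^n$, and which generate $\O_L$ and $\O_M$ respectively as $\O_k$-algebras. Replace $\X$ by $\X\times\Aff^s$ and the points by $(P,a_1,\dots,a_s)$ and $(Q,b_1,\dots,b_s)$. The hypotheses are preserved, and now $P$ and $Q$ are surjections from the same local ring $(\O,\m)$. Their kernels satisfy $\p+\m^n=\q+\m^n$. If $\p=\q$ there is nothing to prove, so assume otherwise.

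Both $v_P(R)$ and $v_Q(R)$ are at most $n$, so the congruence forces them to be equal. Put $r=\max\{v_P(R),1\}$; then $n\ge r+\df(P)$. We claim that the ideal $I\subset\O$ of $R$ contains an element $f$ with $v_P(f)=v_Q(f)=r$. If $v_P(R)\ge1$, this holds because $I$ is not the union of two proper subgroups. If $v_P(R)=0$, then $I=\O$ and we apply the same argument to $\m$.

Take $B$ and $h$ from Proposition~\ref{prop:surface}. We compute the residues of $\{\A,h\}\in\H^3(\Frac B)$. By~\ref{sa}, every height one prime $\Gamma$ of $B$ gives a morphism $\Spec B_\Gamma\to\X_{\mathrm{reg}}$.

If $\Gamma$ lies over a point of $\Supp R$, then $f\in\Gamma$, and Proposition~\ref{prop:pullback} shows that the conductor of $\A$ at $\Gamma$ is at most $\ord_\Gamma f$. By~\ref{sb}, \eqref{eq:cond} and~\eqref{eq:rsw}, we have $\partial_\Gamma\{\A,h\}=0$.

For every other $\Gamma$, including $\p'$ and $\q'$, the class $\A$ comes from $\Br B_\Gamma$ by~\eqref{eq:purity}. So $\partial_\Gamma\{\A,h\}=\ord_\Gamma(h)\,\A|_{\kappa(\Gamma)}$ by~\eqref{eq:res1}. In view of~\ref{sc}, Theorem~\ref{thm:rec} now states that $\inv\A(Q)-\inv\A(P)=0$.
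\end{proof}

\begin{corollary}\label{cor:inclusion}
We have $\fil'_R\Br X\subset\Ev_R\Br X$.
\end{corollary}

\begin{proof}
Only the case $n=0$ of the definition is not covered by Proposition~\ref{prop:constancy}. If $\nu_R(P)=0$, then $P$ is a point of $\X_{\mathrm{reg}}\setminus\Supp R$. So $\A(P)=0$, by~\eqref{eq:purity} and the vanishing of $\Br\O_L$.
\end{proof}

\section{The logarithmic different}\label{sec:different}

Let $D$ be a component of the special fibre of $\X$, of multiplicity $m$, and put $d=\dim X$. After shrinking $\X$ around the generic point of $D$, we may assume that $\X$ and $D$ are regular, that $D$ is cut out by a function $t$, and that $\pi=t^mu$ with $u$ a unit. The sheaf of relative logarithmic differentials is
\[
\omega=\bigl(\Omega^1_{\X/\O_k}\oplus\O_\X\dlog t\bigr)\big/\bigl(dt-t\dlog t,\ m\dlog t+du/u\bigr).
\]
It does not depend on the choice of $t$. If $t,y_1,\dots,y_d$ is a regular system of parameters at a closed point of $D$, then $\omega$ is generated near that point by $\dlog t,dy_1,\dots,dy_d$. Its generic rank is that of $\Omega^1_{X/k}$, which is at least $d$. After shrinking further we therefore have
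\begin{equation}\label{eq:omega}
\omega\cong\O_\X^d\oplus\O_\X/t^\lambda
\end{equation}
for a unique $\lambda\in\Z_{\ge0}\cup\{\infty\}$, with the convention $t^\infty=0$. We have $\lambda<\infty$ if and only if $X$ is generically smooth.

\begin{definition}\label{def:lambda}
The \emph{logarithmic different} of $D$ is $\lambda_D=\lambda$. We call a model \emph{elementary} if it has all the properties just arranged, including~\eqref{eq:omega}.
\end{definition}

\begin{lemma}\label{lem:bound}
We have $\lambda_D\le\ord_D(m)=m\,v_k(m)$.
\end{lemma}

\begin{proof}
Let $x\in D$ be a closed point of an elementary model, and put $\O_L=\O_{\X,x}/(y_1,\dots,y_d)$. Then $t$ is a uniformiser of $L$, and $L/k$ has ramification index $m$. The quotient of $\omega\otimes\O_L$ by the $d$ elements $dy_i$ is generated by $\dlog t$, and it has length at least $\lambda_D$ by~\eqref{eq:omega}. Write the image of $u$ in $\O_L$ as $\sum_{i=0}^{m-1}a_it^i$, with the $a_i$ integers of the maximal unramified subextension and $a_0$ a unit. The relation $m\dlog t+du/u=0$ shows that the quotient is killed by $\sum_i(m+i)a_it^i$. The non-zero terms of this sum have distinct valuations modulo $m$, so its valuation is at most $v_L(ma_0)=\ord_D(m)$.
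\end{proof}

The next lemma explains the form of the inequality~\eqref{eq:threshold}.

\begin{lemma}\label{lem:hensel}
Let $\X$ be elementary, with $d=1$ and $\lambda<\infty$. Let $x\in D$ be a closed point with regular system of parameters $t,y$. There is a non-zero pair $(\theta_0,\theta_1)\in\kappa(x)^2$ with the following property.

Let $P\colon\O_{\X,x}\to\O_L$ be a surjective $\O_k$-homomorphism, let $\varpi$ be a uniformiser of $L$, and let $N$ be an integer with $(p-1)N>\lambda\,v_P(t)$. Let $c_0,c_1\in\kappa(x)$ satisfy $\theta_0c_0+\theta_1c_1=0$. Then there is a local $\O_k$-homomorphism $Q\colon\O_{\X,x}\to\O_L$, congruent to $P$ modulo $\m_L$, such that
\[
Q(t)=P(t)(1+\varpi^Nz_0),\qquad Q(y)=P(y)+\varpi^Nz_1
\]
for some $z_0,z_1\in\O_L$ reducing to $c_0,c_1$. Moreover $Q$ is congruent to $P$ modulo the ideal $(Q(t)-P(t),\,Q(y)-P(y))$.
\end{lemma}

\begin{proof}
Let $W$ be the unramified extension of $\O_k$ with residue field $\kappa(x)$. The completion $\widehat\O$ of $\O_{\X,x}$ is a quotient of $W[[T,Y]]$ via $T\mapsto t$ and $Y\mapsto y$. Let $U\in W[[T,Y]]$ lift $u$. The regular parameter $\pi-T^mU$ lies in the kernel, and so generates it. Hence $\omega\otimes\widehat\O$ is generated by $\dlog t$ and $dy$ with the single relation $U_0\dlog t+U_1dy=0$, where
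\[
U_0=mU+T\,\partial U/\partial T,\qquad U_1=\partial U/\partial Y.
\]
By~\eqref{eq:omega}, the images of $U_0$ and $U_1$ generate $t^\lambda\widehat\O$. We can therefore write $U_i\equiv T^\lambda\Theta_i$ modulo $\pi-T^mU$, where the residues $\theta_0,\theta_1\in\kappa(x)$ of $\Theta_0,\Theta_1\in W[[T,Y]]$ are not both zero.

Extend $P$ to $\widehat\O$, making $\O_L$ a $W$-algebra. Put $t_0=P(t)$ and $y_0=P(y)$, and consider
\[
H=(1+Z_0)^m\,U\bigl(t_0(1+Z_0),\,y_0+Z_1\bigr)-U(t_0,y_0)\in\O_L[[Z_0,Z_1]].
\]
The substitution $(T,Y)=(t_0(1+Z_0),y_0+Z_1)$ turns $\pi-T^mU$ into $-t_0^mH$. So each zero of $H$ in $\m_L\times\m_L$ defines a $W$-homomorphism $Q\colon\widehat\O\to\O_L$, and the last assertion of the lemma is clear for any such $Q$. Under the same substitution,
\[
\partial H/\partial Z_0=(1+Z_0)^{m-1}U_0,\qquad\partial H/\partial Z_1=(1+Z_0)^mU_1.
\]
Thus both partial derivatives lie in the ideal $(t_0^\lambda,H)$, and the coefficient of $Z_i$ in $H$ is $t_0^\lambda\Theta_i(t_0,y_0)$.

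We claim that all coefficients of $H$ in degrees less than $p$ are divisible by $t_0^\lambda$. Suppose that $H$ is non-zero modulo $t_0^\lambda$, and let $H_j$ be the lowest non-zero homogeneous part of its reduction, of degree $j\ge1$. Modulo $t_0^\lambda$ the derivatives of $H$ are multiples of $H$, so they have no terms of degree $j-1$. Euler's identity gives $jH_j=0$, whence $p\mid j$. This proves the claim.

The hypothesis on $N$ says that $\varpi^{pN}\in t_0^\lambda\varpi^N\m_L$. Together with the claim, this shows that $H(\varpi^Nz_0,\varpi^Nz_1)/(t_0^\lambda\varpi^N)$ is a restricted power series in $z_0,z_1$ over $\O_L$, whose reduction is the non-zero linear form $\theta_0z_0+\theta_1z_1$. By Hensel's lemma it has a zero lifting $(c_0,c_1)$.
\end{proof}

\section{Relative curves}\label{sec:curves}

\subsection{Cutting down}
A specialisation theorem for the conductor plays a similar role in characteristic $p$ in~\cite{KM}. Here we also have to keep track of the logarithmic different.

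\begin{lemma}\label{lem:cut}
Let $\X$ be elementary with $d\ge2$, and let $\A\in\Br X$ have $\cond_D(\A)=r\ge2$. There is a locally closed subscheme $S\subset\X$ of codimension one, which is an elementary model with reduced special fibre $C$ cut out by $t$, such that $\lambda_C=\lambda_D$ and $\cond_C(\A|_S)=r$.
\end{lemma}

\begin{proof}
Put $n=\sw_D(\A)$ and $(\alpha,\beta)=(\alpha_n,\beta_n)$. Choose a closed point $x\in D$ at which $\alpha$ and $\beta$ are regular, and at which those of them that are non-zero do not vanish. We choose $y\in\m_x$ such that
\begin{enumerate}[(i)]
\item\label{cut1} $dy$ has non-zero image in the fibre at $x$ of the summand $\O_\X^d$ in~\eqref{eq:omega};
\item\label{cut2} if $\beta\ne0$, then $\beta\wedge d\bar y$ does not vanish at $x$.
\end{enumerate}
This is possible because $d\ge2$, so that each condition excludes at most a proper subgroup of $\m_x$. Since $dt=t\dlog t$, condition~\ref{cut1} depends only on $y$ modulo $(t)+\m_x^2$. In particular $t,y$ are part of a regular system of parameters, and $y-t$ also satisfies~\ref{cut1}.

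Near $x$, the divisors $V(y)$ and $V(y-t)$ are regular, and both meet $D$ in the regular scheme $C=V(t,y)$. The sheaf $\omega$ for $V(y)$ is the quotient of $\omega|_{V(y)}$ by $dy$, which by~\ref{cut1} is isomorphic to $\O^{d-1}\oplus\O/t^{\lambda_D}$ near $x$. The same holds for $V(y-t)$. So, after shrinking, both divisors are elementary with logarithmic different $\lambda_D$. On both, $\A$ has conductor at most $r$ by Proposition~\ref{prop:pullback}. We show that equality holds on at least one of them.

Let $B=\O_{\X,C}$, whose residue field has transcendence degree $d-1$. For $a\in B$, $\bb\in(B^\times)^{d-2}$ and $z\in\{y,y-t\}$, formula~\eqref{eq:restrict} gives
\[
\rho(z):=\partial\{\A_z,1+at^{r-1},\bb\}=-\partial'_D\partial_D\{\A,1+at^{r-1},\bb,z\}.
\]
By Lemma~\ref{lem:test}, it suffices to find $a$ and $\bb$ for which $\rho(y)$ and $\rho(y-t)$ are not both zero.

Suppose that $\beta\ne0$, so that $n=r-1$. Lemma~\ref{lem:symbols}(\ref{sym1}) and~\eqref{eq:res2} give
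\[
\rho(y)=\pm\partial'_D\,\delta(\bar a\beta\wedge\dlog\bar\bb\wedge\dlog\bar y)=\pm\delta\bigl((\bar a\beta\wedge\dlog\bar\bb)|_C\bigr).
\]
We have $\beta|_C\ne0$ by~\ref{cut2}, and Lemma~\ref{lem:nonzero} provides $a$ and $\bb$.

Suppose that $\beta=0$, so that $n=r$ and $\alpha$ does not vanish at $x$. Choose a tuple $\bb$ of units at $x$ such that $\alpha\wedge\dlog\bar\bb$ generates $\Omega^d_D$ at $x$. Write this form as $\eta\wedge d\bar y$ with $\eta$ regular at $x$; then $\eta|_C\ne0$. Since $(y-t)/y=1-t/y$, Lemma~\ref{lem:symbols}(\ref{sym2}) with $u=1/y$ and~\eqref{eq:res2} give
\[
\rho(y-t)-\rho(y)=\pm\partial'_D\,\delta(\bar a\,\eta\wedge\dlog\bar y)=\pm\delta\bigl((\bar a\eta)|_C\bigr).
\]
By Lemma~\ref{lem:nonzero}, this is non-zero for some $a$.
\end{proof}

\subsection{Variation on a relative curve}
Now let $\X$ be elementary with $d=1$, and suppose that $\cond_D(\A)=n+1\ge2$. Since $\Omega^2_{\kappa(D)}=0$, we have $\sw_D(\A)=n$ and $\beta_n\ne0$. Let $x\in D$ be a closed point at which $\beta_n$ is regular and non-vanishing. Let $t,y$ be a regular system of parameters of $\O=\O_{\X,x}$, and write $\beta_n=b\,d\bar y$, so that $b(x)\ne0$.

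\begin{lemma}\label{lem:variation}
Let $\varphi,\psi\in\m_x\setminus\m_x^2$ be prime to $t$, and let $P$ and $Q$ be the points defined by $\O/\varphi$ and $\O/\psi$. Suppose that $\psi/\varphi=1+\gamma t^n$ with $\gamma\in\O_{\X,D}$, and that $\bar\gamma=\bar a/\bar y$ for some $a\in\O$. Then
\[
\inv\A(P)-\inv\A(Q)=\tfrac1p\Tr_{\kappa(x)/\F_p}\bigl(a(x)b(x)\bigr).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rec} to the ring $\O$ and the class $\{\A,\psi/\varphi\}$. By~\eqref{eq:res1}, the primes other than $(t)$ contribute $\inv\A(Q)-\inv\A(P)$. By~\eqref{eq:rsw} and~\eqref{eq:res2}, the prime $(t)$ contributes $\partial'_D\,\delta(\bar ab\dlog\bar y)=\delta(a(x)b(x))$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

Let $\A\in\Br X$, and let $D$ be a component with $\cond_D(\A)>\ord_DR$. In view of Corollary~\ref{cor:inclusion}, we have to show that $\A\notin\Ev_R\Br X$, and that $\A\notin\Ev^\fix_R\Br X$ if $D$ satisfies~\eqref{eq:threshold}. It is enough to find suitable points in an open subscheme of $\X$. So we may assume that $\X$ is elementary, and then
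\begin{equation}\label{eq:nu}
\nu_R(P)=v_P(t)\ord_DR\qquad\text{for every point }P.
\end{equation}

If $\cond_D(\A)=n+1\ge2$, then $\kappa(D)$ is imperfect and so $d\ge1$. By repeated use of Lemma~\ref{lem:cut}, we may then assume that $d=1$. This changes neither $n$ nor $\lambda_D$, and it is compatible with~\eqref{eq:nu}. In this situation we take $x$, $y$, $b$ and $\O$ as in Lemma~\ref{lem:variation}, and fix $c\in\kappa(x)$ with $\Tr_{\kappa(x)/\F_p}(c\,b(x))\ne0$. Note that $n\ge\ord_DR$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $\cond_D(\A)=n+1\ge2$. Let $a\in\O$ lift $c$, and let $P$ and $Q$ be defined by $\varphi=y$ and $\psi=y+at^n$. Then $v_P(t)=v_Q(t)=1$ and $(\varphi,t^n)=(\psi,t^n)$. So $P\equiv_nQ$, with $n\ge\nu_R(P)=\nu_R(Q)$. Lemma~\ref{lem:variation} gives $\inv\A(P)\ne\inv\A(Q)$, as required.

It remains to treat the case where $\cond_D(\A)=1$ and $\ord_DR=0$. Suppose that $\A\in\Ev_R\Br X$. By~\eqref{eq:nu}, the value $\inv\A(P)$ is the same for all points $P$ of our elementary model. A quadratic extension of the field of definition doubles this value, so it is zero.

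Let $V^h$ be the Henselisation of $\O_{\X,D}$. Over its fraction field we have $\A=\A_0+\{\chi,t\}$, where $\A_0\in\Br V^h$ and $\chi\in\H^1(V^h,\Q/\Z)$ lifts $\partial_D\A\ne0$. These classes are defined on some \'etale $\X$-scheme $\X'$ for which $D'=D\times_\X\X'$ is a dense open subscheme of $D$, and we may assume that the identity holds in $\Br\X'[1/t]$. By the Chebotarev density theorem~\cite[Theorem~7]{Se}, there is a closed point $x'\in D'$ at which $\chi$ is non-zero. Extend $t$ to a regular system of parameters $t,y_1,\dots,y_d$ at $x'$, and let $P$ be the point defined by $y_1=\dots=y_d=0$. Then $\inv\A(P)=\chi(\mathrm{Frob}_{x'})\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inequality~\eqref{eq:threshold} implies $\ord_DR\ge1$. So $\cond_D(\A)=n+1\ge2$, and $(p-1)n>\lambda_D$. Let $(\theta_0,\theta_1)$ be as in Lemma~\ref{lem:hensel}. In each of the two cases below, the homomorphism $Q$ takes $t$ or $y$ to a uniformiser and is onto on residue fields. Its image is a closed subring of $\O_L$, being an $\O_k$-submodule, so $Q$ is surjective. Its kernel is generated by any element of $\m_x\setminus\m_x^2$ that it contains.

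\emph{Case 1: $\theta_0\ne0$.} Let $P$ be the quotient map $\O\to\O/y=\O_L$, and put $\varpi=P(t)$. Apply Lemma~\ref{lem:hensel} with $N=n$, $c_1=-c$ and $c_0=\theta_1c/\theta_0$. The resulting point $Q\in\X(\O_L)$ is congruent to $P$ modulo $\m_L^n$, and $n\ge\nu_R(P)=\nu_R(Q)$. Choose $a\in\O$ with $Q(a)=-Q(y)/Q(t)^n$. Then $a(x)=c$, and the kernel of $Q$ is generated by $y+at^n$. By Lemma~\ref{lem:variation}, we have $\A(P)\ne\A(Q)$.

\emph{Case 2: $\theta_0=0$.} Here we use points tangent to $D$. Put $\varphi=y^p-t$, let $P$ be the quotient map $\O\to\O/\varphi=\O_L$, and put $\varpi=P(y)$. Then $P(t)=\varpi^p$. The integer $N=pn-1$ satisfies
\[
(p-1)N\ge p(\lambda_D+1)-(p-1)>p\lambda_D,
\]
so Lemma~\ref{lem:hensel} applies with $(c_0,c_1)=(c,0)$. We obtain $Q\in\X(\O_L)$ with
\[
Q(t)=\varpi^p(1+\varpi^Nz_0),\qquad Q(y)\in\varpi(1+\m_L^N),\qquad\bar z_0=c.
\]
Thus $Q$ is congruent to $P$ modulo $\m_L^{N+1}=\m_L^{pn}$, and $pn\ge\nu_R(P)=\nu_R(Q)$. Since $(1+\m_L^N)^p\subset1+\m_L^{N+1}$, we have
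\[
Q(\varphi)\equiv-\varpi^{p+N}z_0,\qquad Q(t^ny^{p-1})\equiv\varpi^{p+N}\pmod{\m_L^{p+N+1}}.
\]
So the kernel of $Q$ is generated by $\psi=\varphi+at^ny^{p-1}$ for some $a\in\O$ with $a(x)=c$. Now $\psi/\varphi=1+\gamma t^n$, where $\gamma=ay^{p-1}/(y^p-t)$ reduces to $\bar a/\bar y$ on $D$. Lemma~\ref{lem:variation} again gives $\A(P)\ne\A(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BN}]
Take $R=(n+1)\dv(\pi)$. The two conditions define $\Ev_R^\fix\Br X$ and $\fil'_R\Br X$ respectively. By Lemma~\ref{lem:bound}, we have $\lambda_D\le m_Dv_k(m_D)<(p-1)\ord_DR$, so Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $\A\in\Br X[N]$ and let $p^s$ be the $p$-part of $N$. Fix $D$, and put $e=\ord_D(p)$. By~\cite[Lemma~2.19(2)]{BN}, multiplication by $p$ lowers by exactly $e$ any Swan conductor exceeding $ep/(p-1)$, and in particular any exceeding $2e$. As $p^s\A$ is tame, it follows that $\sw_D(\A)\le(s+1)e$. Hence $\cond_D(\A)\le(s+2)e=\ord_D(p^2N)$, and we conclude by Theorem~\ref{thm:A}.
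\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}(\ref{C1})]
For $j\ge1$, consider the model $\X_j=\Spec\O_k[x,y]/(xy-\pi^j)$ of $\mathbb{G}_{\mathrm m}$. By Lemma~\ref{lem:defect}(\ref{def2}), a point $(x_0,y_0)\in\X_j(\O_k)$ has defect $\min\{v_k(x_0),v_k(y_0)\}$.

Let $\chi$ be a character of $k^\times$ of finite order, trivial on $1+\m_k^r$, and view it in $\H^1(k)$ by class field theory. Put $\A=\{\chi,x\}$, so that $\inv\A(x_0,y_0)=\chi(x_0)$. The character $\chi$ has Swan conductor at most $r-1$, and $\pi$ is a uniformiser along each component $D$ of the special fibre. So $\{\chi,1+a\pi^r\}$ vanishes over the Henselisation at $D$ for all $a\in\O_{\X,D}$; see~\cite[Proposition~6.3]{K} or~\cite[Remarks~2.3 and~2.4]{BN}. By Lemma~\ref{lem:test}, we have $\A\in\fil'_{r\dv(\pi)}\Br X$.

If $r\ge2$, choose $\chi$ and $w\in1+\m_k^{r-1}$ with $\chi(w)\ne0$, and take $j=2s$, $P=(\pi^s,\pi^s)$ and $Q=(\pi^sw,\pi^sw^{-1})$. If $r=1$, choose $\chi$ unramified and non-zero, and take $j=2s+1$, $P=(\pi^s,\pi^{s+1})$ and $Q=(\pi^{s+1},\pi^s)$. In both cases the points have the required properties.
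\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(\ref{C2})]
Let $k$ be a $p$-adic field with $v_k(p)>n$ which contains a primitive $p$th root of unity $\zeta$, and put $\epsilon=(\zeta-1)^p$. With variables $t$ and $y$, set
\[
z=t^ny,\qquad u=1+z^{p-1}/n,\qquad g=1-\epsilon/z.
\]
In the ring $\O_k[t,y,y^{-1},u^{-1}]/(\pi-t^pu)$, the element $\epsilon$ is divisible by $tz$. So $g$ lies in this ring and is congruent to $1$ modulo $t$. Let $\X$ be the spectrum of the ring obtained by inverting $g$.

The generic fibre $X$ is an open subset of the curve $z^{p-1}=n(\pi t^{-p}-1)$, $tz\ne0$, which is smooth and geometrically integral. The special fibre is $pD$, where $D=V(t)$ is a copy of $\mathbb{G}_{\mathrm m}$ with coordinate $y$. In particular $\X$ is regular. The sheaf $\omega$ is generated by $\dlog t$ and $dy/y$, subject to the single relation
\[
p\dlog t+\frac{(p-1)z^{p-1}}{nu}\Bigl(n\dlog t+\frac{dy}y\Bigr)=0.
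\]
Since $\ord_D(p)>pn$, we find that $\lambda_D=(p-1)n$.

Write $(\cdot,\cdot)$ for the norm residue symbol of order $p$ defined by $\zeta$, and put $\A=(g,y)\in\Br X$. We use two facts. Firstly, the polynomial $((1+(\zeta-1)T)^p-1)/\epsilon$ reduces to $T^p-T$. So, for $a$ integral, the Kummer character of $1+\epsilon a$ is unramified with reduction $\delta(\bar a)$. Secondly, \eqref{eq:symbol} gives
\begin{equation}\label{eq:example}
\{g,1+w\}=\Bigl\{1+\frac{\epsilon w}z,\;-\frac{\epsilon(1+w)}{zg}\Bigr\}.
\end{equation}

\emph{The class $\A$ does not lie in $\fil'_{nD}\Br X$.} Take $w=at^n$ in~\eqref{eq:example}, with $a\in\O_{\X,D}$. The last entry then has order $\ord_D(\epsilon)-n\equiv-n\pmod p$ along $D$. Therefore
\[
\partial_D\{\A,1+at^n\}=\pm n\,\delta(\bar a\bar y^{-1}\dlog\bar y).
\]
By Lemma~\ref{lem:nonzero} this is non-zero for some $a$, and Lemma~\ref{lem:test} gives $\cond_D(\A)>n$.

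\emph{The class $\A$ lies in $\Ev^\fix_{nD}\Br X$.} Let $P,Q\in\X(\O_L)$ be congruent modulo $P(t)^n$. From now on let $t,y,z,u,g$ denote values at $P$, and let $t',y',z',u',g'$ denote values at $Q$. Both $t$ and $t'$ have valuation $v_L(\pi)/p$. So we can write
\[
t'=t(1+\sigma),\qquad y'=y(1+w),\qquad z'=z(1+\eta),
\]
with $\sigma\in\O_L$, $w\in z\O_L$ and $1+\eta=(1+\sigma)^n(1+w)$. The equation of $\X$ gives $(1+\sigma)^p=u/u'$. As $p\in z^p\m_L$, it follows that
\begin{equation}\label{eq:sigma}
\sigma^p\equiv-\frac{z^{p-1}}{nu'}\bigl((1+\eta)^{p-1}-1\bigr)\pmod{z^p\m_L}.
\end{equation}
The right-hand side has valuation at least $(p-1)v_L(z)+\min\{v_L(\sigma),v_L(z)\}$. This rules out $v_L(\sigma)<v_L(z)$. So $\sigma=z\sigma_0$ and $w=zw_0$ with $\sigma_0,w_0\in\O_L$, and $\eta\in z\O_L$. Dividing~\eqref{eq:sigma} by $z^p$ gives $\sigma_0^p\equiv\sigma_0+w_0/n$ modulo $\m_L$, that is,
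\[
w_0\equiv(n\sigma_0)^p-n\sigma_0\pmod{\m_L}.
\]
Hence $1+\epsilon w_0$ is a $p$th power in $L$, and~\eqref{eq:example} shows that $(g,1+w)=0$. Moreover $g'/g=1+\epsilon\eta/(z'g)$ lies in $1+\epsilon\O_L$. Its Kummer character is thus unramified, and $(g'/g,y')=0$ because $y'$ is a unit. We conclude that
\[
\A(Q)-\A(P)=(g'/g,y')+(g,1+w)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
S.~Bloch and K.~Kato.
\newblock $p$-adic \'etale cohomology.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 63:107--152, 1986.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer-Verlag, Berlin, 1990.

\bibitem{BN}
M.~Bright and R.~Newton.
\newblock Evaluating the wild Brauer group.
\newblock {\em Invent. Math.}, 234:819--891, 2023. arXiv:2009.03282.

\bibitem{Ces}
K.~{\v{C}}esnavi{\v{c}}ius.
\newblock Purity for the Brauer group.
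\newblock {\em Duke Math. J.}, 168(8):1461--1486, 2019.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and S.~Saito.
\newblock Z\'ero-cycles sur les vari\'et\'es $p$-adiques et groupe de Brauer.
\newblock {\em Internat. Math. Res. Notices}, (4):151--160, 1996.

\bibitem{Del}
P.~Deligne.
\newblock Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$.
\newblock In {\em Repr\'esentations des groupes r\'eductifs sur un corps local}, pages 119--157. Hermann, Paris, 1984.

\bibitem{Hu}
H.~Hu.
\newblock Semi-continuity of conductors, and ramification bound of nearby cycles.
\newblock arXiv:2102.06105.

\bibitem{Kap}
I.~Kaplansky.
\newblock {\em Commutative rings}.
\newblock University of Chicago Press, revised edition, 1974.

\bibitem{KHasse}
K.~Kato.
\newblock A Hasse principle for two dimensional global fields.
\newblock {\em J. Reine Angew. Math.}, 366:142--183, 1986.

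\bibitem{KChow}
K.~Kato.
\newblock Milnor $K$-theory and the Chow group of zero cycles.
\newblock In {\em Applications of algebraic $K$-theory to algebraic geometry and number theory}, volume~55 of {\em Contemp. Math.}, pages 241--253. Amer. Math. Soc., 1986.

\bibitem{K}
K.~Kato.
\newblock Swan conductors for characters of degree one in the imperfect residue field case.
\newblock In {\em Algebraic $K$-theory and algebraic number theory}, volume~83 of {\em Contemp. Math.}, pages 101--131. Amer. Math. Soc., 1989.

\bibitem{KM}
A.~Krishna and S.~Majumder.
\newblock Brauer group of varieties over local fields of finite characteristic.
\newblock arXiv:2601.15461, 2026. Another version is entitled \emph{The evaluation and Kato filtrations on the Brauer group in finite characteristic}.

\bibitem{Mat}
S.~Matsuda.
\newblock On the Swan conductor in positive characteristic.
\newblock {\em Amer. J. Math.}, 119(4):705--739, 1997.

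\bibitem{Ooe}
R.~Ooe.
\newblock The characteristic form for Galois cohomology of henselian discrete valuation fields.
\newblock arXiv:2612.43160.

\bibitem{SS}
S.~Saito and K.~Sato.
\newblock Zero-cycles on varieties over $p$-adic fields and Brauer groups.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 47(3):505--537, 2014.

\bibitem{Se}
J.-P. Serre.
\newblock Zeta and $L$ functions.
\newblock In {\em Arithmetical algebraic geometry}, pages 82--92. Harper \& Row, New York, 1965.

\bibitem{Y}
T.~Yamazaki.
\newblock On Swan conductors for Brauer groups of curves over local fields.
\newblock {\em Proc. Amer. Math. Soc.}, 127(5):1269--1274, 1999.

\end{thebibliography}

\end{document}
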